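\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Hess}{\mathrm{Hess}\,}

\begin{document}
\title{Clifford-Wolf translations, lines and Riemannian splittings of Finsler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Clifford-Wolf translation is an isometry of constant displacement. In Riemannian geometry, such a translation in nonpositive curvature, or a line in nonnegative curvature, splits off a Euclidean factor. In this paper we extend both theorems to Finsler spaces with cocompact isometry group, with no assumption of reversibility or of Berwald type. The main result is that the line or the translation produces a Riemannian product metric whose curvature has the same sign as that of the Finsler metric. In particular, a closed manifold with $b_1>0$ admits a Finsler metric of nonnegative Ricci (or flag) curvature if and only if it admits a Riemannian metric of nonnegative Ricci (or sectional) curvature. We deduce the Cheeger-Gromoll structure theorem for closed Finsler manifolds, and Wolf's Homogeneity Conjecture for Finsler spaces of nonpositive flag curvature.
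\end{abstract}

\section{Introduction}
An isometry $\rho$ of a Riemannian or Finsler space $M$ is called \emph{bounded} if $d(x,\rho(x))$ is a bounded function of $x$. It is a \emph{Clifford-Wolf translation} (CW-translation) if this function is constant. If a quotient $\Gamma\backslash M$ of a simply connected homogeneous space is homogeneous, then $\Gamma$ consists of CW-translations. The converse is Wolf's Homogeneity Conjecture. It fails in general \cite{XD25,YZ26}, but it holds for several important classes \cite{WO23}.

One of these classes is that of Riemannian manifolds of nonpositive curvature, and the reason is a splitting theorem. Wolf \cite{WO64} proved that every bounded isometry of a Hadamard manifold is a translation along the Euclidean de Rham factor. The counterpart in nonnegative curvature is the splitting theorem of Toponogov and of Cheeger and Gromoll \cite{CG71}. It says that every line belongs to a Euclidean factor, and so is an orbit of a one-parameter group of CW-translations. It implies that a closed manifold of nonnegative Ricci curvature is finitely covered by the product of a torus and a simply connected manifold.

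Deng and Xu \cite{DX1} brought CW-translations into Finsler geometry, and Deng and Wolf \cite{DW13} proved the Homogeneity Conjecture for symmetric Finsler spaces. In \cite{DX2}, Deng and Xu determined the left invariant Randers metrics on compact simple groups for which any two points are related by a CW-translation. These metrics have nonnegative flag curvature, and in general they are not of Berwald type. It is natural to ask what remains of the two splitting theorems for such genuinely Finslerian metrics.

The closest earlier work is due to Ohta \cite{OH15}; see also \cite{COO24} for spacetimes. Assuming nonnegative \emph{weighted} Ricci curvature, he showed that a line gives a measure preserving diffeomorphism $M\cong\R\times\Sigma$. He obtained isometric translations and a Betti number estimate for Berwald spaces. The obstacle in general is that nothing is known about the geometry of $\Sigma$, so the splitting cannot be repeated. The gradient $Y$ of the Busemann function defines a Riemannian metric $g_Y$, but the standard theory computes the curvature of $g_Y$ only on planes containing $Y$, where it vanishes.

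We show that the curvature condition passes to $g_Y$ in all directions. Below, $K$ is the flag curvature and $\Ric$ is the usual unweighted Ricci curvature. We call $(M,F)$ \emph{cocompact} if some compact set meets every orbit of its isometry group. Homogeneous spaces and universal covers of closed Finsler manifolds are cocompact. The main result is the following.

\begin{theorem}\label{main}
Let $(M,F)$ be a connected cocompact Finsler space satisfying one of the following conditions:
\begin{description}
\item{\rm (a)} $\Ric\geq0$ and $M$ is noncompact;
\item{\rm (b)} $K\geq0$ and $M$ is noncompact;
\item{\rm (c)} $K\leq0$, $M$ is simply connected, and there is a bounded isometry other than the identity.
\end{description}
Then there is a smooth unit vector field $Y$ such that $g_Y$ is complete and bi-Lipschitz equivalent to $F$, and the flow of $Y$ splits $(M,g_Y)$ as a Riemannian product $\R\times\Sigma$. The metric $g_Y$ has nonnegative Ricci curvature in case {\rm (a)}, nonnegative sectional curvature in case {\rm (b)}, and nonpositive sectional curvature in case {\rm (c)}.

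In cases {\rm (a)} and {\rm (b)}, one can choose $Y$ tangent to any given line. One can also choose $Y$ so that $(M,g_Y)=N\times\R^k$ with $N$ compact. In case {\rm (c)}, every bounded isometry of $F$ is a CW-translation of $F$ and a translation along the Euclidean factor of $g_Y$.
\end{theorem}

For closed manifolds with infinite fundamental group, this reduces the existence of nonnegatively curved Finsler metrics to Riemannian geometry, up to a finite cover.

\begin{theorem}\label{closed}
Let $(M,F)$ be a closed connected Finsler manifold of dimension $n$, with $\Ric\geq0$ and infinite fundamental group.
\begin{description}
\item{\rm (1)} Some finite cover of $M$ has $b_1>0$. Every such cover, including $M$ itself if $b_1(M)>0$, carries a Riemannian metric of nonnegative Ricci curvature. If $K\geq0$, it carries one of nonnegative sectional curvature.
\item{\rm (2)} A finite cover of $M$ is diffeomorphic to $N\times T^k$ with $N$ closed and simply connected. In particular $\pi_1(M)$ is virtually abelian.
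\item{\rm (3)} We have $b_1(M)\leq n$. If $b_1(M)=n$, or if $M$ is aspherical, then $F$ is locally Minkowskian.
\end{description}
\end{theorem}

On the nonpositive side we obtain the Finsler form of Wolf's theorem on quotients.

\begin{theorem}\label{hom}
Let $(M,F)$ be a simply connected homogeneous Finsler space with $K\leq0$. Let $\Gamma$ be a group of isometries acting freely and properly discontinuously. Then $\Gamma\backslash M$ is homogeneous if and only if $\Gamma$ consists of CW-translations.
\end{theorem}

Notice that $F$ itself need not split in Theorem \ref{main}, and the flow of $Y$ need not preserve $F$; see the end of Section 4. Our method says nothing about closed manifolds with finite fundamental group. Bounded isometries of nonpositively curved Finsler spaces were considered earlier in Deng's preprint \cite{DE12}, which we do not use.

The paper is arranged as follows. Section 2 collects notation and standard facts. In Section 3 we construct the field $Y$ from a line, from a cohomology class, and from a CW-translation. In Section 4 we state the curvature theorem (Theorem \ref{key}), which is the main new point, and deduce the theorems above. Section 5 contains its proof.

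\section{Preliminary}
We refer to \cite{BCS00,SH01} for the facts recalled here. Manifolds are connected, of dimension $n\geq2$. A Finsler metric $F$ is smooth and strongly convex away from the zero section, and need not be reversible. For $y\neq0$, let $g_y$ be the Hessian of $F^2/2$ at $y$, and put $|w|_y=g_y(w,w)^{1/2}$. Let $F^*$ be the dual norm. The Legendre transform $y\mapsto\xi=g_y(y,\cdot)$ is a diffeomorphism off the zero section, with $F^*(\xi)=F(y)$, and the Hessian of $(F^*)^2/2$ at $\xi$ is $g_y^{-1}$. The gradient $\nabla u$ of a function is the vector whose Legendre transform is $du$. A \emph{line} is a geodesic $\gamma:\R\to M$ with $d(\gamma(s),\gamma(t))=t-s$ for $s\leq t$.

Distance preserving bijections are smooth and preserve $F$, and they form a Lie group \cite{DH02}. A cocompact space is forward and backward complete, and there is a constant $\Lambda$ with
\begin{equation}\label{unif}
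\Lambda^{-1}F(w)\leq |w|_y\leq\Lambda F(w)\qquad\text{for all } x\in M,\ y,w\in T_xM,\ y\ne0 .
\end{equation}

Let $\Gamma^k_{ij}(x,y)$ be the coefficients of the Chern connection, and $D^y$ the covariant derivative with reference vector $y$. Along a geodesic $\sigma$, the derivative $J'=D^{\dot\sigma}_{\dot\sigma}J$ is compatible with $g_{\dot\sigma}$, and Jacobi fields satisfy $J''+R_{\dot\sigma}J=0$. The operator $R_y$ is $g_y$-symmetric, and $\Ric(y)=\tr R_y$. The conditions $K\geq0$ and $K\leq0$ mean that all $R_y$ are positive, respectively negative, semidefinite. If $K\leq0$, then for every Jacobi field
\begin{equation}\label{convex}
|J|\ \text{is convex},\qquad (|J|^2)''\geq2|J'|^2 .
\end{equation}
So a Jacobi field of bounded norm on $\R$ is then parallel.

Let $u$ be smooth with $F^*(du)=1$. The integral curves of $Y=\nabla u$ are unit speed geodesics. The operator $U(v)=D^Y_vY$ is $g_Y$-symmetric, $U(Y)=0$, and
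\begin{equation}\label{hess}
\Hess u:=g_Y(U\cdot,\cdot)=\big(\partial_i\partial_ju-\Gamma^k_{ij}(x,Y)\,\partial_ku\big)\,dx^idx^j .
\end{equation}
Along an integral curve, a field $J$ invariant under the flow of $Y$ satisfies $J'=UJ$, and
\begin{equation}\label{ricc}
U'+U^2+R_Y=0 .
\end{equation}
Finally, for any vector field $Y$ without zeros whose integral curves are geodesics, $D^Y_vY$ equals the Levi-Civita derivative of $Y$ for the Riemannian metric $g_Y$ \cite[\S6.2]{SH01}.

\begin{definition}
A \emph{splitting function} is a smooth function $b$ on $M$ with $F^*(db)=1$ and $\Hess b=0$.
\end{definition}

\begin{lemma}\label{basic}
Let $(M,F)$ be forward and backward complete.
\begin{description}
\item{\rm (1)} If $b$ is a splitting function and $Y=\nabla b$, then $R_Y=0$ and $Y$ is parallel for $g_Y$. Its flow $\varphi_t$ identifies $(M,g_Y)$ with $(\R\times\Sigma,dt^2+h)$, where $\Sigma=b^{-1}(0)$ and $b=t$.
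\item{\rm (2)} Two splitting functions with the same differential at one point differ by a constant. The splitting functions vanishing at a given point form a compact set in the topology of smooth convergence on compact sets.
\end{description}
\end{lemma}

\begin{proof}
Since $U=0$, we have $R_Y=0$ by (\ref{ricc}), and $Y$ is parallel for $g_Y$. It is a complete field and is the $g_Y$-gradient of $b$. This gives (1). By (\ref{hess}), the first derivatives of $db$ are smooth functions of $(x,db)$. Hence $db$ solves an ordinary differential equation along every curve. Since $F^*(db)=1$, its derivatives of all orders are also locally bounded, independently of $b$. This gives (2).
\end{proof}

\section{Lines, CW-translations and splitting functions}
We begin with lines. The proof follows the scheme of Eschenburg and Heintze \cite{EH84}, with the maximum principle in the quasilinear form of \cite{AGH98}. The weighted analogue is in \cite{OH15}. Since no measure is given here, we include the details.

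\begin{theorem}\label{line}
Let $(M,F)$ be forward and backward complete with $\Ric\geq0$, and let $\gamma$ be a line. Then the functions
$$b^+(x)=\lim_{t\to\infty}\big(t-d(x,\gamma(t))\big),\qquad b^-(x)=\lim_{t\to\infty}\big(d(\gamma(-t),x)-t\big)$$
are equal to one splitting function $b$, and $\nabla b(\gamma(t))=\dot\gamma(t)$.
\end{theorem}

\begin{proof}
The triangle inequality gives $b^\pm(z)-b^\pm(x)\leq d(x,z)$. It also gives $w:=b^--b^+\geq0$, with equality on $\gamma$.

\emph{Step 1: support functions.} Fix $x$. As limits of minimizing segments we get unit speed minimizing geodesics $\sigma^-:(-\infty,0]\to M$ and $\sigma^+:[0,\infty)\to M$ with $\sigma^\pm(0)=x$ and $b^\pm(\sigma^\pm(s))=b^\pm(x)+s$. For $r\geq1$ put
$$u_r=b^-(x)-r+d(\sigma^-(-r),\cdot),\qquad v_r=b^+(x)+r-d(\cdot,\sigma^+(r)).$$
Then $u_r\geq b^-$ and $v_r\leq b^+$, with equality at $x$. As $r$ grows, $u_r$ decreases and $v_r$ increases. The rays minimize beyond $\sigma^\pm(\pm r)$. Hence $u_r$ is smooth near $\sigma^-((-r,0])$ and $v_r$ is smooth near $\sigma^+([0,r))$, and their differentials have norm one there.

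For such a function put $Lu=\tr U$. In a chart, by (\ref{hess}),
$$Lu=a^{ij}(x,du)\,\partial_i\partial_ju+\beta(x,du),$$
with $a$ positive definite and $a,\beta$ smooth off the zero section. The trace of (\ref{ricc}) gives $(\tr U)'+(\tr U)^2/(n-1)\leq0$. Since $\tr U$ does not blow up on an interval of length $r$,
\begin{equation}\label{lap}
Lu_r(x)\leq\frac{n-1}r,\qquad Lv_r(x)\geq-\frac{n-1}r .
\end{equation}
The rays through the points of a compact set form a compact family. So $u_1$ and $v_1$ have locally uniform $C^2$ bounds on neighborhoods of uniform size. By monotonicity, the coordinate Hessians satisfy $\partial^2u_r(x)\leq C$ and $\partial^2v_r(x)\geq-C$, with $C$ locally independent of $x$ and $r$.

\emph{Step 2: $w=0$.} Otherwise there is a closed coordinate ball, written $\{\chi\geq0\}$ with $d\chi\neq0$ on its boundary, which meets $\{w=0\}$ only at one boundary point $x_0$. Let $B$ be a small closed coordinate ball centered at $x_0$ on which $d\chi\neq0$. Put $\psi=e^{A\chi}-1$. Given a constant $C'$, for large $A$ we have
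\begin{equation}\label{barrier}
a^{ij}(x,\xi)\,\partial_i\partial_j\psi-C'|d\psi|\geq c>0\qquad (x\in B,\ F^*(\xi)=1).
\end{equation}
For small $\delta>0$ we have $\delta|\partial^2\psi|\leq1$ on $B$, and $w-\delta\psi>0$ on $\partial B$. Since $w-\delta\psi$ vanishes at $x_0$, it has a minimum at an interior point $x_1$. Take the support functions at $x_1$. Then $u_r-v_r-\delta\psi$ has a local minimum at $x_1$, so at this point
$$du_r-dv_r=\delta\,d\psi,\qquad \partial^2u_r-\partial^2v_r\geq\delta\,\partial^2\psi .$$
In particular $-C\leq\partial^2v_r\leq C+1$. The functions $a$ and $\beta$ are Lipschitz on the unit covectors over $B$. Hence
$$Lu_r-Lv_r\geq\delta\big(a^{ij}(x_1,du_r)\,\partial_i\partial_j\psi-C'|d\psi|\big),$$
where $C'$ depends only on $n$, $C$ and the Lipschitz constants. Choose $A$ for this $C'$. Then $Lu_r-Lv_r\geq\delta c$ for all $r$, which contradicts (\ref{lap}).

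\emph{Step 3: the Hessian.} Put $b=b^+=b^-$. It is supported from both sides at every point, with locally uniform $C^2$ bounds. So it is locally $C^{1,1}$, and $F^*(db)=1$. The rays $\sigma^\pm$ at $x$ both have velocity $\nabla b(x)$. They join to a geodesic $\sigma:\R\to M$ with $b(\sigma(s))=b(x)+s$.

For $|s|<r$, let $U_r(s)$ and $W_r(s)$ be the Hessian operators of $u_r$ and $v_r$ at $\sigma(s)$. These two functions support $b$ at $\sigma(s)$, so they are smooth there as in Step 1, and $W_r\leq W_{r'}\leq U_{r'}\leq U_r$ for $r\leq r'$. Thus they have limits $W\leq U$ as $r\to\infty$. By (\ref{lap}), applied at $\sigma(s)$, we have $\tr U\leq0\leq\tr W$. Therefore $U=W$ and $\tr U=0$. By dominated convergence in the integrated form of (\ref{ricc}), $U$ solves (\ref{ricc}). Taking the trace gives $\tr U^2+\Ric(\dot\sigma)=0$, so $U=0$.

At any point where $db$ is differentiable, $\partial^2b$ lies between $\partial^2v_r$ and $\partial^2u_r$. Hence $\partial_i\partial_jb=\Gamma^k_{ij}(x,\nabla b)\,\partial_kb$ almost everywhere. The right side is continuous, so $b$ is $C^2$, and then smooth by induction. Finally $b(\gamma(t))=t$ gives $\nabla b=\dot\gamma$ along $\gamma$.
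\end{proof}

The next lemma uses the calibration idea of Aubry-Mather theory \cite{MA91}.

\begin{lemma}\label{class}
Let $(M,F)$ be closed with $\Ric\geq0$. For every nonzero class in $H^1(M;\R)$, a positive multiple of it contains a closed form whose lift to the universal cover $\widetilde M$ is the differential of a splitting function.
\end{lemma}

\begin{proof}
Scale the class so that the supremum, over closed curves, of period divided by length is $1$. Let $c:\pi_1(M)\to\R$ be the period homomorphism. Then $c(g)\leq d(x,gx)$ for all $x\in\widetilde M$. Fix $x_0\in\widetilde M$ and put
$$u(x)=\inf_{g\in\pi_1(M)}\big(d(gx_0,x)+c(g)\big).$$
This is finite, because $d(gx_0,x_0)\geq-c(g)$. It satisfies $u(gx)=u(x)+c(g)$ and $u(z)-u(x)\leq d(x,z)$.

Define the defect of a curve in $\widetilde M$ as its length minus the increase of $u$ along it. The defect is nonnegative and additive. Take a closed curve in $M$ whose period divided by length is at least $1-j^{-2}$. Repeat it indefinitely and lift it. By averaging, some arc of the lift has length $2j$ and defect at most $2/j$. Move the midpoints of these arcs into a compact set by deck transformations, and pass to a limit. We get a curve $\gamma:\R\to\widetilde M$ with
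$$t-s=u(\gamma(t))-u(\gamma(s))\leq d(\gamma(s),\gamma(t))\leq t-s\qquad(s\leq t).$$
So $\gamma$ is a line. The Lipschitz inequality for $u$ gives $b^+\leq u-u(\gamma(0))\leq b^-$. By Theorem \ref{line}, $u$ is a splitting function.
\end{proof}

We now turn to nonpositive curvature. The arguments with invariant geodesics are classical in the Riemannian case \cite{OZ69,CS86}. We do not use convexity of the distance function, which is not available for general Finsler metrics.

\begin{theorem}\label{cw}
Let $(M,F)$ be simply connected and cocompact, with $K\leq0$.
\begin{description}
\item{\rm (1)} If $\rho$ is a CW-translation with displacement $\delta>0$, there is a splitting function $b$ such that $\rho$ is the time $\delta$ map of the flow of $\nabla b$.
\item{\rm (2)} If $f$ is a bounded isometry and $b$ is a splitting function, then $b\circ f-b$ is constant.
\item{\rm (3)} Every bounded isometry is a CW-translation.
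\end{description}
\end{theorem}

\begin{proof}
By the Cartan-Hadamard theorem \cite[\S9.4]{BCS00}, each $\exp_x$ is a $C^1$ diffeomorphism. All geodesics minimize, and $d$ is smooth off the diagonal.

(1) Let $Y(x)$ be the initial velocity of the unit speed geodesic $\sigma$ from $x$ to $\rho x$. This is a smooth field. For $0<s<\delta$, the broken geodesic from $\sigma(s)$ through $\rho x$ to $\rho\sigma(s)$ has length $\delta$. So it minimizes and is not broken. It follows that $\sigma(s+\delta)=\rho\sigma(s)$ for all $s$, and that $\sigma$ is an integral curve of $Y$. Hence the flow of $Y$ satisfies $\varphi_\delta=\rho$.

For $v\in T_xM$, the Jacobi field $J(t)=d\varphi_t(v)$ satisfies $J(t+\delta)=d\rho\,J(t)$. Its norm is periodic, so $J'=0$ by (\ref{convex}). Thus $D^Y_vY=J'(0)=0$. Therefore $Y$ is parallel for $g_Y$, and $g_Y(Y,\cdot)=db$ for a splitting function $b$.

(2) Apply (\ref{convex}) to Jacobi fields vanishing at $x$. We get $|d(\exp_x)_v(w)|\geq|w|_v$, the left norm being taken along the radial geodesic. By (\ref{unif}),
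$$F(v_2-v_1)\leq\Lambda^2\,d(\exp_xv_1,\exp_xv_2).$$
So two geodesics from $x$ which stay at bounded distance are equal. Let $\varphi_t$ be the flow of $Y=\nabla b$. It preserves $g_Y$, so by (\ref{unif}) any two flow lines stay at bounded distance. Hence the geodesics $\varphi_t(x)$ and $f(\varphi_t(f^{-1}x))$ are equal. Thus $f$ preserves $Y$, and so it preserves $db$.

(3) Write $\delta_\rho(x)=d(x,\rho x)$. First suppose that $\delta_\rho$ attains a positive maximum $\delta$ at $x$. Let $\sigma$ be the unit speed geodesic from $x$ to $\rho x$. The first variation formula and the injectivity of the Legendre transform give $d\rho(\dot\sigma(0))=\dot\sigma(\delta)$. So $\rho^mx=\sigma(m\delta)$, and for every $z$
$$m\delta=d(x,\rho^mx)\leq d(x,z)+m\,\delta_\rho(z)+d(z,x).$$
Letting $m\to\infty$, we see that $\rho$ is a CW-translation.

Now let $\rho$ be bounded, with $\delta=\sup\delta_\rho>0$. Choose points where $\delta_\rho$ tends to $\delta$, and move them into a compact set by isometries. This gives conjugates $\rho_j$ of $\rho$ which converge, after passing to a subsequence, to an isometry $\rho_\infty$ whose displacement attains the maximum $\delta$. So $\rho_\infty$ is a CW-translation. By (1) there is a splitting function $b$ with $b\circ\rho_\infty-b=\delta$. By (2), $b\circ\rho_j-b$ is a constant $c_j$, and $c_j\to\delta$. Since $F^*(db)=1$, we have $c_j\leq\inf\delta_{\rho_j}=\inf\delta_\rho$. Hence $\delta_\rho\equiv\delta$.
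\end{proof}

\section{Riemannian splittings and their applications}
The following theorem will be proved in the next section.

\begin{theorem}\label{key}
Let $(M,F)$ be cocompact, $b$ a splitting function, and $Y=\nabla b$. If $F$ has $\Ric\geq0$, $K\geq0$ or $K\leq0$, then $g_Y$ has nonnegative Ricci curvature, nonnegative sectional curvature or nonpositive sectional curvature, respectively.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (a) and (b), $M$ contains a line. Indeed, take minimizing segments with lengths tending to infinity, move their midpoints into a compact set, and pass to a limit. Any line gives a splitting function, by Theorem \ref{line}. In case (c), Theorem \ref{cw} gives one. By (\ref{unif}), $g_Y$ is bi-Lipschitz equivalent to $F$, hence complete. Lemma \ref{basic} and Theorem \ref{key} now give the first part of the theorem.

In cases (a) and (b), choose $b$ and an isometric splitting $(M,g_Y)=N\times\R^k$ with $k$ as large as possible. Suppose $N$ is noncompact. Take minimizing segments in $N\times\{0\}$ with lengths tending to infinity, and move their midpoints into a compact set by isometries $\iota_j$ of $F$. By Lemma \ref{basic}, a subsequence of the functions $b\circ\iota_j^{-1}$ converges, after adding constants, to a splitting function $b_\infty$. The associated Riemannian metrics are uniformly bi-Lipschitz equivalent to $F$, and converge smoothly on compact sets to $g_\infty=g_{\nabla b_\infty}$. The coordinates of $\R^k$ subconverge to $k$ functions with parallel orthonormal gradients for $g_\infty$. The segments subconverge to a line of $g_\infty$ on which these functions are constant. By Theorem \ref{key} and the Riemannian splitting theorem \cite{CG71}, $g_\infty$ splits off $\R^{k+1}$. This is a contradiction.

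In case (c), a bounded isometry of $F$ is a CW-translation and preserves $Y$, by Theorem \ref{cw}. So it is a bounded isometry of the Hadamard manifold $(M,g_Y)$. By Wolf's theorem \cite{WO64}, it is a translation along the Euclidean factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
(1) By Theorem \ref{main}, $\widetilde M$ is bi-Lipschitz equivalent to a complete Riemannian manifold of nonnegative Ricci curvature. By Bishop's inequality, $\pi_1(M)$ has polynomial growth. By Gromov's theorem \cite{GR1}, it has a nilpotent subgroup of finite index. This subgroup is infinite and finitely generated, so it has a nonzero homomorphism to $\mathbb Z$. Thus some finite cover has $b_1>0$. For any such cover, Lemma \ref{class} gives a splitting function on $\widetilde M$ whose gradient $Y$ descends to the cover. Then $g_Y$ descends too, and Theorem \ref{key} applies.

(2) This follows from (1) and the structure theorem for closed Riemannian manifolds of nonnegative Ricci curvature \cite{CG71,CG72}.

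(3) By (2), $b_1(M)\leq k\leq n$. If $b_1(M)=n$ or $M$ is aspherical, then $N$ is a point. So we may assume $M=T^n$. Let $\Theta$ be the set of closed forms on $M$ which lift to differentials of splitting functions. It is compact, by Lemma \ref{basic}. No $\theta\in\Theta$ is exact, since $\theta$ has no zeros. Send $\theta$ to the ray spanned by its class. This defines a continuous map $\Theta\to S^{n-1}$, which is onto by Lemma \ref{class}.

This map is also injective. Suppose $\theta'=a\theta+df$ with $a>0$, and let $Y$ be the field belonging to $\theta$. Then $1\geq\theta'(Y)=a+Yf$. At a maximum point of $f$ this gives $a\leq1$, and by symmetry $a=1$. At that point $\theta'=\theta$, so $\theta'=\theta$ everywhere by Lemma \ref{basic}.

Hence $\Theta$ is homeomorphic to $S^{n-1}$. Evaluation at a point $x$ is a continuous injection of $\Theta$ into the unit sphere of $T_x^*M$. By invariance of domain it is onto. So every unit vector is a value of one of the fields $Y$, and $R_Y=0$ gives $K\equiv0$. By Akbar-Zadeh's theorem, a closed Finsler manifold with $K\equiv0$ is locally Minkowskian \cite[\S12.4]{BCS00}.
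\end{proof}

\begin{corollary}
{\rm (1)} Let $N$ be closed and simply connected, with $\dim N\geq5$. Then $N\times S^1$ admits a Finsler metric with $\Ric\geq0$ (with $K\geq0$) if and only if $N$ admits a Riemannian metric of nonnegative Ricci (sectional) curvature.

{\rm (2)} The real Betti numbers of a closed Finsler manifold with $K\geq0$ and infinite fundamental group are bounded in terms of its dimension.
\end{corollary}

\begin{proof}
(1) One direction is given by the product metric. For the other, Theorem \ref{main} gives a diffeomorphism $N\times\R\cong N'\times\R^k$, where $N'$ is closed and has the required Riemannian metric. Since $N'$ is homotopy equivalent to $N$, we have $k=1$. So $N'$ is $h$-cobordant to $N$, and hence diffeomorphic to it.

(2) Real Betti numbers do not decrease under finite covers. Apply Theorem \ref{closed} and Gromov's bound for nonnegative sectional curvature \cite{GR2}.
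\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Suppose $\Gamma\backslash M$ is homogeneous. Its connected isometry group lifts to a connected transitive group which normalizes, and so centralizes, the discrete group $\Gamma$. Hence $\Gamma$ consists of CW-translations.

Conversely, suppose $\Gamma$ consists of CW-translations. It suffices to find a transitive group of isometries centralizing $\Gamma$. If the connected isometry group of $F$ centralizes $\Gamma$, we are done. Otherwise there are $\rho\in\Gamma$ and a Killing field $X$ with $Z=X-\rho_*X\neq0$. The isometries $c_s=\exp(sX)\rho\exp(-sX)\rho^{-1}$ are bounded, so they are CW-translations by Theorem \ref{cw}. Hence $F(Z(x))=\lim_{s\downarrow0}d(x,c_sx)/s$ is a positive constant.

By (\ref{unif}), $Z$ is a bounded Jacobi field along every geodesic. So it is parallel along every geodesic. In terms of the spray coefficients $G^i$, this says that
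$$y^j\partial_jZ^i+Z^k\,\frac{\partial G^i}{\partial y^k}(x,y)=0\qquad\text{for all }y\neq0 .$$
Differentiate twice in $y$. We find that the functions $G^i_{jl}=\partial^2G^i/\partial y^j\partial y^l$ are constant along straight lines in $T_xM\setminus\{0\}$ parallel to $Z$. They are homogeneous of degree zero. So for $y\notin\R Z$,
$$G^i_{jl}(y)=G^i_{jl}(y+sZ)=G^i_{jl}(y/s+Z)\longrightarrow G^i_{jl}(Z)\qquad(s\to\infty).$$
Thus $F$ is a Berwald metric.

Its connection is then the Levi-Civita connection of a Riemannian metric invariant under all isometries of $F$ \cite{SZ81,MT12}, and parallel transport preserves $F$. Let $M=\R^k\times N_1\times\dots\times N_r$ be the de Rham decomposition of this metric. Each $N_i$ is homogeneous. By the Berger-Simons theorem \cite{SI62}, either $N_i$ is symmetric or its holonomy group is transitive on the unit sphere. In both cases, every element of the connected isometry group $I_0(N_i)$ maps each tangent vector to one of its parallel translates. Hence the transitive group $\R^k\times\prod_iI_0(N_i)$ preserves $F$. By Theorem \ref{cw}(1), each element of $\Gamma$ lies in the flow of a parallel vector field, so it is a translation of $\R^k$. Therefore this transitive group centralizes $\Gamma$.
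\end{proof}

We end this section with two examples. First let $G$ be a compact simple Lie group with a bi-invariant metric $Q$, and let $V\ne0$ be a left invariant field with $|V|<1$. On $G\times\R$, with the product metric $Q+dt^2$, put $F^*(\xi)=|\xi|+\xi(V)$. This is a non-Berwald Randers metric of the kind studied in \cite{DX2}. It has $K\geq0$, because navigation by a Killing field preserves the flag curvature \cite{FM18}. The function $t$ is a splitting function, $Y=\partial_t+V$, and the splitting of $g_Y$ recovers $h=Q$.

Next take the product metric on $S^2\times S^1$. Its Ricci curvature is positive except in the directions $\pm\partial_t$. Perturb $F^2$ by a $C^4$-small homogeneous function, supported in a small conic neighborhood of one vector tangent to $S^2$. The new metric still has $\Ric\geq0$, and $t$ is still a splitting function on $S^2\times\R$. But the flow of $Y=\partial_t$ no longer preserves $F$. So an isometric splitting of $F$ cannot be expected.

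\section{Proof of Theorem \ref{key}}
\subsection{The idea of the proof}
Write $(M,g_Y)=(\R\times\Sigma,dt^2+h)$ and $m=n-1$. It is enough to prove the curvature condition for $h$. Consider geodesics of $F$ which make an angle of order $\varepsilon$ with $Y$. Over a time of order $1/\varepsilon$, their projections to $\Sigma$ approach geodesics of $h$. We do not compare the curvature tensors directly, since the $t$-derivatives of $F$ contribute terms which need not become negligible after rescaling. Instead we express each curvature condition as the concavity or convexity of a function of Jacobi fields. Such properties survive uniform limits.

\subsection{Curvature and concavity}
Let $u$ be a smooth local function with $F^*(du)=1$, and $\sigma(s)$ an integral curve of $\nabla u$. Take $m$ fields along $\sigma$ which are invariant under the flow of $\nabla u$ and linearly independent modulo $\dot\sigma$. Let $J_1,\dots,J_m$ be their components $g_{\dot\sigma}$-orthogonal to $\dot\sigma$, and let $A(s)=(g_{\dot\sigma}(J_i,J_j))$ be their Gram matrix. Part (2) of the next lemma is modeled on \cite{VZ14}, and the other two parts are classical.

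\begin{lemma}\label{conc}
Let $\zeta\in\R^m$ be nonzero.
\begin{description}
\item{\rm (1)} If $\Ric\geq0$, then $(\det A)^{1/(2m)}$ is concave in $s$.
\item{\rm (2)} If $K\geq0$, then $(\zeta^TA^{-1}\zeta)^{-1/2}$ is concave in $s$.
\item{\rm (3)} If $K\leq0$, then $\zeta^TA\zeta$ is convex in $s$.
\end{description}
\end{lemma}

\begin{proof}
Use a parallel orthonormal frame of $\dot\sigma^\perp$, and let $J$ be the matrix with columns $J_i$. Then $A=J^TJ$, $J'=UJ$ and $U'+U^2+R=0$, with $U$ symmetric. For $f=|\det J|^{1/m}$ we get
$$m\,f''/f=(\tr U)^2/m-\tr U^2-\tr R\leq-\tr R .$$
This proves (1). For (2) put $z=(J^T)^{-1}\zeta$, so that $\zeta^TA^{-1}\zeta=|z|^2$. Then $z'=-Uz$ and $z''=(2U^2+R)z$. Hence
$$\big(|z|^{-1}\big)''=\frac{3\langle Uz,z\rangle^2}{|z|^5}-\frac{3|Uz|^2+\langle Rz,z\rangle}{|z|^3}\leq-\frac{\langle Rz,z\rangle}{|z|^3}.$$
Finally, (3) is (\ref{convex}) for the Jacobi field $J\zeta$.
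\end{proof}

\subsection{Geodesics close to $Y$}
Fix $z_0\in\Sigma$ and a small closed coordinate ball $B\subset\Sigma$ around it, with coordinates orthonormal for $h$ at $z_0$. Write covectors over $\R\times B$ as $\tau\,dt+p_i\,dx^i$, and put $H=F^*$.

We claim that all partial derivatives of $H(t,x,\tau,p)$ are bounded for $t\in\R$, $x\in B$ and $(\tau,p)$ near $(1,0)$. This is the only use of cocompactness in this section. Consider the horizontal and vertical covariant derivatives of $H$ with respect to $g_Y$, on the covectors of $g_Y$-length between $1/2$ and $2$. Their norms over a point $q$ do not change if $(q,b)$ is replaced by $(\iota q,b\circ\iota^{-1})$, for an isometry $\iota$ of $F$. So we may assume that $q$ lies in a fixed compact set. Then they are bounded, by Lemma \ref{basic}(2). The coefficients of $g_Y$ in the coordinates $(t,x)$ do not depend on $t$, and the claim follows.

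The covector $dt$ is the Legendre transform of $Y=\partial_t$, and $g_Y^{-1}$ is the Hessian of $H^2/2$ there. So at $(\tau,p)=(1,0)$ we have
$$H=1,\qquad H_\tau=1,\qquad H_p=0,\qquad H_{pp}=h^{-1}(x).$$
By the implicit function theorem, $\{H=1\}$ is given near $(1,0)$ by an equation $\tau=1-E(t,x,p)$. It is valid for $|p|\leq p_0$, with $p_0>0$ independent of $t$. All derivatives of $E$ are bounded, and
\begin{equation}\label{taylor}
E(t,x,p)=\tfrac12h^{ij}(x)p_ip_j+E_3(t,x,p),
\end{equation}
where $E_3$ vanishes at $p=0$ together with its first two derivatives in $p$.

Unit speed geodesics are the projections of the characteristics of $\{H=1\}$. With $t$ as parameter, the characteristics and the arc length $s$ satisfy
\begin{equation}\label{ham}
\frac{dx}{dt}=E_p,\qquad\frac{dp}{dt}=-E_x,\qquad\frac{ds}{dt}=\ell:=1-E+p\cdot E_p=1+O(|p|^2).
\end{equation}

We also need the metric transverse to such a geodesic. Its velocity is $y=(H_\tau,H_p)=\ell^{-1}(1,E_p)$. The space dual to $y^\perp\cong TM/\R y$ is the annihilator of $y$, which consists of the covectors $\eta=(-E_p\cdot q,\,q)$. On this annihilator, $g_y^{-1}$ is the fiber Hessian of $H$. Differentiating $H(1-E,p)=1$ twice in $p$ gives
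$$g_y^{-1}(\eta,\eta)=H_\tau E_{pp}(q,q)=\ell^{-1}E_{pp}(q,q).$$
The pairing of $\eta$ with a vector $(0,w)$ is $q\cdot w$. Hence the component of $(0,w)$ orthogonal to $y$ has squared norm
\begin{equation}\label{trans}
\ell\,E_{pp}^{-1}(w,w).
\end{equation}

\subsection{The limit}
Let $v\in T_{z_0}\Sigma$ be an $h$-unit vector. Choose a function $f$ on $B$ whose $h$-gradient at $z_0$ is $v$ and whose $h$-Hessian at $z_0$ is zero. For small $\varepsilon>0$ put
$$T=\varepsilon t,\qquad P=p/\varepsilon,\qquad E^\varepsilon(T,x,P)=\varepsilon^{-2}E(T/\varepsilon,x,\varepsilon P).$$
Then (\ref{ham}) becomes $dx/dT=E^\varepsilon_P$, $dP/dT=-E^\varepsilon_x$. Put $E^0=\frac12h^{ij}P_iP_j$. By (\ref{taylor}), the difference $E^\varepsilon-E^0$ and its derivatives in $(x,P)$ up to order two are $O(\varepsilon)$. This holds uniformly in $T\in\R$, $x\in B$ and bounded $P$.

For $\varepsilon\geq0$, let $(x^\varepsilon(T,z),P^\varepsilon(T,z))$ be the solution with initial value $(z,df(z))$ at $T=0$. For $\varepsilon=0$ this is the geodesic flow of $h$. Choose $T_0>0$ so small that, for $|T|\leq T_0$, the point $x^0(T,z_0)$ stays in the interior of $B$ and $\partial_zx^0(T,z_0)$ is invertible. By Gronwall's inequality, the solutions and their first derivatives in $z$ converge as $\varepsilon\to0$, uniformly for $|T|\leq T_0$ and $z$ near $z_0$.

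Fix a small $\varepsilon>0$. Then $(t,z)\mapsto(t,x^\varepsilon(\varepsilon t,z))$ is a diffeomorphism near the segment $|t|\leq T_0/\varepsilon$, $z=z_0$. By the method of characteristics, its image carries a smooth solution of
$$F^*(du)=1,\qquad u|_{t=0}=\varepsilon f,$$
and the integral curves of $\nabla u$ are the geodesics $z=\mathrm{const}$. The fields $(0,\partial x^\varepsilon/\partial z^i)$ differ from flow-invariant fields by multiples of $\nabla u$. So Lemma \ref{conc} applies to their orthogonal components along the geodesic $z=z_0$. By (\ref{trans}), the Gram matrix is
$$A^\varepsilon(T)=\ell\,(\partial_zx^\varepsilon)^T\,E_{pp}^{-1}\,(\partial_zx^\varepsilon),$$
where $\ell$ and $E_{pp}$ are evaluated at $(T/\varepsilon,x^\varepsilon,\varepsilon P^\varepsilon)$. As $\varepsilon\to0$, we have uniformly on $[-T_0,T_0]$
$$A^\varepsilon(T)\to A^0(T):=(\partial_zx^0)^T\,h\,(\partial_zx^0),\qquad \varepsilon s=\int_0^T\ell\,dT\to T .$$
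Concavity and convexity in $s$ are equivalent to the same properties in $\varepsilon s$. They are inequalities between values at three points, so they pass to the limit. Therefore, under each of the three curvature conditions on $F$, the matrix $A^0(T)$ satisfies the corresponding conclusion of Lemma \ref{conc} as a function of $T$.

The columns of $\partial_zx^0$ are Jacobi fields of $h$ along the geodesic with initial velocity $v$. They are orthonormal at $T=0$. Their covariant derivatives vanish there, by the choice of $f$. Hence
$$A^0(T)=I-T^2\mathcal R+O(T^3),$$
where $\mathcal R$ is the matrix of the Jacobi operator $R^h(\cdot,v)v$ on $T_{z_0}\Sigma$. For a unit vector $\zeta$ we obtain
\begin{align*}
(\det A^0)^{1/(2m)}&=1-\frac{T^2}{2m}\,\tr\mathcal R+O(T^3),\\
(\zeta^T(A^0)^{-1}\zeta)^{-1/2}&=1-\frac{T^2}{2}\,\zeta^T\mathcal R\zeta+O(T^3),\\
\zeta^TA^0\zeta&=1-T^2\,\zeta^T\mathcal R\zeta+O(T^3).
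\end{align*}
If $\Ric\geq0$, the first function is concave, so $\tr\mathcal R\geq0$. If $K\geq0$, the second is concave, so $\mathcal R\geq0$. If $K\leq0$, the third is convex, so $\mathcal R\leq0$. Since $z_0$ and $v$ are arbitrary, $h$ has the asserted curvature, and so does $g_Y=dt^2+h$. This proves Theorem \ref{key}.

\end{document}
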